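\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Inv}{{\it Inv}}
\newcommand{\NLD}{{\sf NL}^{\sf logDCFL}}
\newcommand{\pin}{p_{\rm in}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Proof}{\noindent {\bf Proof.} \ }
\newcommand{\Qed}{\ \ \ $\Box$ \medskip}

\title{The exact complexity of the word problem of the \\
       Thompson-Higman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birget generalized the Thompson-Higman groups $G_{k,1}$ to monoids $M_{k,1}$
and inverse monoids $\Inv_{k,1}$, and showed that their word problems over
finite generating sets are in {\sf P}. We determine the complexity of these
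problems exactly. The word problem of $M_{k,1}$ is complete for
nondeterministic log-space with a {\sf logDCFL} oracle; in particular it is
in ${\sf NC}^2$. The word problems of $\Inv_{k,1}$ and of $G_{k,1}$,
including that of Thompson's group $V$, are {\sf logDCFL}-complete. Every
finitely generated monoid between $G_{k,1}$ and $M_{k,1}$ falls into one of
these two cases, according to whether or not it has a non-injective element.
All these word problems are co-context-free, and are decidable in linear time
on a random-access machine.
\end{abstract}


\section{Thompson-Higman monoids and their word problem}

The groups $G_{k,1}$ of Thompson and Higman \cite{Hig74,CFP} permute the
infinite words over a $k$-letter alphabet by replacing prefixes; $G_{2,1}$ is
Thompson's group $V$. By allowing prefix replacements that are partial or
non-injective, Birget \cite{BiMon} obtained the monoids $\Inv_{k,1}$ and
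$M_{k,1}$. He proved that they are finitely generated, and that their word
problem is in {\sf P} \cite[Theorems 3.4, 3.5, 4.13]{BiMon}. The difficulty is
that a product of $n$ generators of $M_{k,1}$ can have a table of size
exponential in $n$.

Finite presentations of Thompson monoids have since been studied in
\cite{dWE,CELM}. For the word problem of $M_{k,1}$, the bound {\sf P} has to
our knowledge not been improved, and {\sf P}-completeness is listed as open in
\cite[Section 8.2]{BiEval}. More is known for the groups. The word problem of
$V$ is in ${\sf AC}^1$ \cite{BiThomps} and is co-context-free \cite{LS}; it is
in {\sf logDCFL}, and is decidable in quadratic time on a multitape Turing
machine \cite{BiV}. The best lower bound that we know of is
{\sf ALOGTIME}-hardness, due to Bartholdi, Figelius, Lohrey and Wei{\ss}
\cite{BFLW}. Here we give matching upper and lower bounds, for the monoids and
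for the groups.


\subsection{Definition of the monoids}

Fix $k \ge 2$ and $A = \{0,1,\ldots,k-1\}$. The sets of finite and of infinite
words over $A$ are $A^*$ and $A^{\omega}$, and $\e$ is the empty word. A
{\em prefix code} is a set of pairwise prefix-incomparable finite words. A
{\em table} is a function $\pi: P \to A^*$, where $P \subset A^*$ is a finite
prefix code. It defines the partial function $xz \mapsto \pi(x)\,z$ on
$A^{\omega}$ (for $x \in P$, $z \in A^{\omega}$).

These partial functions form the monoid $M_{k,1}$, under composition from
right to left. Its zero {\bf 0} is the empty function. The injective elements
form $\Inv_{k,1}$, and the permutations of $A^{\omega}$ form $G_{k,1}$. We will
often use the following two facts.

\smallskip

\noindent {\bf (F1)} \ If $y, y' \in A^*$ and $yz = y'z$ for all
$z \in A^{\omega}$, then $y = y'$.

\smallskip

\noindent {\bf (F2)} \ Every bijection between two finite non-maximal prefix
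codes is part of a table of an element of $G_{k,1}$.

\smallskip

\noindent Fact (F1) holds because $k \ge 2$. It implies that two tables define
the same partial function iff they have a common essential restriction, so our
definition agrees with the one in \cite{BiMon}. For (F2), complete both codes
to finite maximal prefix codes. The two cardinalities are congruent modulo
$k-1$, and they can be made equal by splitting added words into their $k$
children \cite[Lemmas 3.1, 3.2]{BiMon}.

For prefix-incomparable $x, y \in A^*$, the {\em transposition}
$(x \lra y) \in G_{k,1}$ exchanges $xz$ and $yz$ for all $z \in A^{\omega}$,
and fixes everything else. If $g \in G_{k,1}$ satisfies $g(xz) = x'z$ and
$g(yz) = y'z$ for all $z$, then $g\,(x \lra y)\,g^{-1} = (x' \lra y')$.

The {\em word problem} of a monoid $S$ over a finite generating set $\Gamma$
is the language
\[ \{u \# v^{\rm rev} : \ u, v \in \Gamma^*, \ u = v \mbox{ in } S\}, \]
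where $v^{\rm rev}$ is $v$ written backwards \cite{DG}. The reversal matters
only when we speak of context-freeness.


\subsection{Complexity classes}

All reductions are many-one log-space reductions. The classes {\sf logCFL} and
{\sf logDCFL} consist of the languages that reduce to a context-free language,
respectively to a deterministic context-free language. We have
${\sf logCFL} \subseteq {\sf AC}^1 \subseteq {\sf NC}^2$ (see \cite{Ven}).

By a {\em pushdown machine} we mean a Turing machine with a read-only input
tape, a work tape of logarithmic length, and an unbounded stack, that runs in
polynomial time. Sudborough \cite{Sud} proved that {\sf logCFL} is the class
accepted by nondeterministic pushdown machines, and {\sf logDCFL} is the class
accepted by deterministic ones. A pushdown machine can call a deterministic
pushdown machine as a {\em subroutine}: it pushes a marker, runs the
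subroutine above the marker, and then pops back through the marker.

The class $\NLD$ consists of the languages accepted by nondeterministic
log-space machines with an oracle in {\sf logDCFL}. On input $\xi$, the
questions to the oracle have the form $(\xi, c)$, where $c$ is a word of length
$O(\log |\xi|)$ written on a work tape. This is the usual relativization of
{\sf NL}, due to Ruzzo, Simon and Tompa \cite{RST}. Using a clock, we may
assume that all computations halt in polynomial time.

\begin{lem} \label{class} \
{\bf (1)} \ ${\sf NL} \cup {\sf logDCFL} \subseteq \NLD \subseteq
{\sf logCFL}$. \\
{\bf (2)} \ $\NLD$ is closed under reductions and under complementation. \\
{\bf (3)} \ $\NLD = {\sf logDCFL}$ \ iff \
${\sf NL} \subseteq {\sf logDCFL}$.
\end{lem}
\Proof (1) The first inclusion is clear. For the second, answer the oracle
questions by subroutine calls.

(2) If $f$ is a reduction, a machine can be simulated on $f(\xi)$ in
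log-space, and the question $(f(\xi),c)$ is a log-space function of $(\xi,c)$.
For complementation, note that the configuration graph of an oracle machine
has polynomial size, and that each edge is decided by at most one oracle
question. Apply the Immerman-Szelepcs\'enyi algorithm \cite{Imm,Sze} to this
graph.

(3) If ${\sf NL} \subseteq {\sf logDCFL}$, some deterministic pushdown machine
decides reachability in directed graphs. Run it on the configuration graph,
computing each bit of the adjacency matrix by a subroutine call when that bit
is needed. The converse follows from (1). \Qed


\subsection{The results}

\begin{thm} \label{main} {\bf (Exact complexity).} \
Let $k \ge 2$, and let $S$ be a finitely generated monoid with
$G_{k,1} \subseteq S \subseteq M_{k,1}$. Over any finite generating set, the
word problem of $S$ is

\smallskip

\noindent {\bf (1)} \ {\sf logDCFL}-complete, if $S \subseteq \Inv_{k,1}$;

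\noindent {\bf (2)} \ $\NLD$-complete, otherwise.
\end{thm}
Case (1) contains $G_{k,1}$ and $\Inv_{k,1}$. Case (2) contains $M_{k,1}$, as
well as its submonoid ${\it tot}M_{k,1}$ of total functions, which is finitely
generated \cite{dWE}.

\begin{thm} \label{seq} \
The word problem of any finitely generated submonoid of $M_{k,1}$

\smallskip

\noindent {\bf (1)} \ is decidable deterministically in time $O(n)$ on a
random-access machine, where $n$ is the input length and operations on
$O(\log n)$-bit numbers have unit cost;

\noindent {\bf (2)} \ has a context-free complement.
\end{thm}
Theorem \ref{main} and Lemma \ref{class} immediately give the following.

\begin{cor} \
{\bf (1)} The word problem of $M_{k,1}$ is in ${\sf NC}^2$. So it is not
{\sf P}-complete, unless ${\sf P} = {\sf NC}$. \\
{\bf (2)} The word problem of $V$ is in log-space iff every deterministic
context-free language is. \\
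{\bf (3)} The word problem of $M_{k,1}$ reduces to the word problem of
$G_{k,1}$ iff ${\sf NL} \subseteq {\sf logDCFL}$.
\end{cor}
Section 2 introduces the model of computation used in the proofs. Section 3
contains the upper bounds, and Section 4 the lower bounds. The main difficulty
is the lower bound for the group, since a group element cannot erase
information.


\section{Stack programs}

As in \cite{LS,BiEval}, we regard a word over $A$ as a stack, with its top at
the left.

\begin{defn} \
A {\em stack program} of size $N$ has {\em nodes} $1, \ldots, N$, of four
kinds. A {\em push node} $p$ has a letter $a(p) \in A$ and a successor
$\delta(p) > p$. A {\em pop node} $p$ has a successor $\delta(p,a) > p$ for
every $a \in A$. A {\em stop node} or a {\em fail node} has no successor.
\end{defn}
A {\em configuration} is a pair $(p,y)$, where $p$ is a node and
$y \in A^* \cup A^{\omega}$. The {\em steps} are
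$(p,y) \to (\delta(p), a(p)\,y)$ for push nodes, and
$(p,ay) \to (\delta(p,a), y)$ for pop nodes. The {\em run} from a
configuration is the maximal sequence of steps starting there. It has fewer
than $N$ steps.

Each node $p$ defines an element $[p] \in M_{k,1}$. If the run from $(p,z)$,
with $z \in A^{\omega}$, ends in $(r,z')$, then $[p](z) = z'$ when $r$ is a
stop node, and $[p](z)$ is undefined when $r$ is a fail node.

For $x \in A^*$, let $(e(p,x), y(p,x))$ be the last configuration of the run
from $(p,x)$. Write $e(p)$ and $y(p)$ for $e(p,\e)$ and $y(p,\e)$. If $e(p,x)$
is a pop node then $y(p,x) = \e$. A word placed under the stack has no effect
on a run until the run tries to pop the empty stack. Hence
\begin{equation} \label{under}
[p](xz) \ = \ [e(p,x)]\big(y(p,x)\,z\big) \ \ \ \mbox{for all }
z \in A^{\omega},
\end{equation}
and for every $a \in A$,
\begin{equation} \label{rec}
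\big(e(p,xa),\, y(p,xa)\big) \ = \
\left\{ \begin{array}{ll}
\big(e(r),\, y(r)\big), \mbox{ where } r = \delta(e(p,x),a), &
   \mbox{if $e(p,x)$ is a pop node,} \\[1mm]
\big(e(p,x),\, y(p,x)\,a\big) & \mbox{otherwise.}
\end{array} \right.
\end{equation}

\begin{lem} \label{words} \
Let $\Gamma \subset M_{k,1}$ be finite. From $u, v \in \Gamma^*$ one can
construct a stack program of size $O(|u|+|v|+1)$ with nodes $p, q$ such that
$[p] = u$ and $[q] = v$ in $M_{k,1}$. This can be done in log-space, and also
in linear time.

If $\,\Gamma \subset \Inv_{k,1}$, then for every pop node $r$ there is at most
one $x \in A^*$ with $e(p,x) = r$; the same holds for $q$.
\end{lem}
\Proof For each $\gamma \in \Gamma$ fix a table $\pi: P \to A^*$ with
$\e \notin P$, and build the following block. Its pop nodes are $\e$, which is
the entry, and the strict prefixes of the words of $P$. From a pop node $s$,
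the letter $a$ leads to the pop node $sa$ if there is one. If $sa \in P$, it
leads to a chain of nodes that pushes $\pi(sa)$, last letter first, and then
exits the block. Otherwise it leads to a fail node.

For $u = \gamma_n \ldots \gamma_1$, concatenate the blocks of
$\gamma_1, \ldots, \gamma_n$ in this order, and end with a stop node. Let $p$
be the first node. Do the same for $v$, with new nodes.

Suppose $e(p,x)$ is the pop node $s$ of the $i$th block. Then
$\gamma_{i-1} \ldots \gamma_1(xz) = sz$ for all $z \in A^{\omega}$. If the
generators are injective, this determines $x$, by (F1). \Qed

\begin{lem} \label{machines} \
Let $L$ be a language. In each of the following cases there is a log-space
function that maps $\xi$ to a stack program with a node $\pin$ as stated.

\smallskip

\noindent {\bf (1)} If $L \in {\sf logDCFL}$: \ $y(\pin) = \e$, and $e(\pin)$
is a stop node if $\xi \in L$, and a fail node if $\xi \notin L$.

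\noindent {\bf (2)} If $L \in \NLD$: \ $[\pin] \ne {\bf 0}$ iff $\xi \in L$.
\end{lem}
\Proof (1) Take a deterministic pushdown machine for $L$ that begins by
pushing a bottom marker, and pops everything through that marker before it
halts. Give it a clock, and code its stack symbols by bitstrings of a fixed
length. The main nodes of the program are the tuples (clock, state, head
positions, work tape). A move of the machine is carried out by a bounded
number of auxiliary push and pop nodes; a move that ignores the stack becomes
a push followed by a pop. Accepting tuples are stop nodes, and rejecting
tuples are fail nodes. Invalid codes and clock overflow lead to a fail node.
There are polynomially many nodes, and ordering them by the clock makes
successors larger.

(2) Apply the same construction to a clocked oracle machine for $L$ with
binary choices. An oracle question is answered by a subroutine as in (1),
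whose nodes also record the configuration of the calling machine. The
subroutine leaves the stack as it found it. A nondeterministic choice is made
by popping one letter and testing whether it is $0$. So the initial stack
$z \in A^{\omega}$ supplies the choices, and $[\pin](z)$ is defined iff these
choices lead to acceptance. \Qed


\section{Upper bounds}

In this section $\Gamma$ is any finite subset of $M_{k,1}$. By Lemma
\ref{words}, the word problem over $\Gamma$ reduces to the question whether
$[p] = [q]$, for two nodes of a stack program of size $N$.

\subsection{The word problem is decidable in linear time}

The idea of describing exponentially large tables by acyclic automata comes
from \cite{BiMon}. We combine it with Cook's tabulation of pushdown
computations \cite{Cook}, and with the minimization of acyclic automata level
by level, as in \cite{Revuz}.

For $\varphi \in M_{k,1}$ and $x \in A^*$ define $\varphi_x(z) = \varphi(xz)$.
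Then $\varphi = \psi$ iff $\varphi_a = \psi_a$ for all $a \in A$. For
$y \in A^*$ let $\lambda_y$ be the map $z \mapsto yz$; so
$(\lambda_y)_a = \lambda_{ya}$. Call {\bf 0} and the maps $\lambda_y$
{\em elementary}. The {\em depth} of $\varphi$ is the least $h$ such that
$\varphi_x$ is elementary for all $x \in A^h$. If $\varphi$ is not elementary,
its depth is one more than the largest depth of the $\varphi_a$, $a \in A$.

\medskip

\noindent {\bf Proof of Theorem \ref{seq}(1).} \ In three passes, each taking
time $O(N)$, we give every node a number, so that $p$ and $q$ get the same
number iff $[p] = [q]$.

\smallskip

\noindent {\sf Pass 1.} For $p = N, \ldots, 1$ we compute $e(p)$ and $y(p)$.
The words $y(p)$ are stored as vertices of one prefix tree. Every vertex has
pointers to its children and, except for the root, records its parent and its
last letter. So equal words are stored at the same vertex.

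If $p$ is not a push node then $e(p) = p$ and $y(p) = \e$. If $p$ is a push
node then $(e(p),y(p))$ is the last configuration of the run from
$(\delta(p), a(p))$. By (\ref{rec}) with $x = \e$, it is obtained in constant
time from the data of larger nodes, and at most one vertex is added to the
tree.

\smallskip

\noindent {\sf Pass 2.} For $p = N, \ldots, 1$ we compute the depth of $[p]$.
When $[p]$ is elementary we also identify it, either as {\bf 0} or by the
vertex $y$ such that $[p] = \lambda_y$.

By (\ref{under}), $[p] = \lambda_{y(p)}$ if $e(p)$ is a stop node, and
$[p] = {\bf 0}$ if $e(p)$ is a fail node. If $e(p)$ is a pop node other than
$p$, then $[p] = [e(p)]$, which has been treated already. Finally, let $p$ be
a pop node, so that $[p]_a = [\delta(p,a)]$. Then $[p] = {\bf 0}$ iff all the
$[\delta(p,a)]$ are {\bf 0}, and $[p] = \lambda_y$ iff
$[\delta(p,a)] = \lambda_{ya}$ for all $a$. The latter condition is tested
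with the parent pointers and last letters. If neither case holds, the depth
of $[p]$ is obtained from the depths of the $[\delta(p,a)]$. All this takes
constant time per node.

\smallskip

\noindent {\sf Pass 3.} Sort the nodes by depth, using bucket sort. A node of
depth 0 gets the number 0 or the (positive) index of its vertex; this is
correct by (F1). For $h = 1, 2, \ldots$, group the pop nodes $p$ of depth $h$
by the $k$-tuple of the numbers of the nodes $\delta(p,a)$. These numbers are
known, since successors have smaller depth. Give each group a new number, and
give every other node $p$ of depth $h$ the number of $e(p)$. Correctness
follows by induction on $h$, since equal elements have equal depth.

The grouping is done one coordinate at a time, by distributing each current
group into one array of $O(N)$ buckets. We keep a list of the non-empty
buckets, and visit and reset only those. So the time spent on depth $h$ is
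proportional to the number of nodes of depth $h$. \Qed


\subsection{The word problem is in $\NLD$}

\begin{pro} \label{upper} \
The word problem over $\Gamma$ is in $\NLD$. If $\,\Gamma \subset \Inv_{k,1}$
then it is in {\sf logDCFL}.
\end{pro}
\Proof Let $X$ be the set of all $x \in A^*$ such that $e(p,x)$ or $e(q,x)$ is
a pop node. By (\ref{rec}), $X$ is closed under taking prefixes. Its words have
length less than $N$, since a run that ends in a pop node has emptied its
stack. Let $C$ be the set of words outside $X$ whose strict prefixes all
belong to $X$. Every infinite word has exactly one prefix in $C$. So by
(\ref{under}) and (F1), $[p] \ne [q]$ iff there is $x \in C$ such that one of
the following holds:

\smallskip

\noindent $\bullet$ \ one of $e(p,x)$, $e(q,x)$ is a stop node and the other
is a fail node;

\noindent $\bullet$ \ both are stop nodes, and $y(p,x)$ and $y(q,x)$ differ at
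some position $j \le 2N$.

\smallskip

\noindent Here the $j$th letter of a word of length $< j$ is a blank. Note
that $|y(p,x)|$ and $|y(q,x)|$ are at most $2N$.

For a fixed $j$, the {\em record} of $x$ consists of the nodes $e(p,x)$ and
$e(q,x)$, and of the lengths and the $j$th letters of $y(p,x)$ and $y(q,x)$.
It has $O(\log N)$ bits. It shows whether $x \in X$, and whether one of the
two conditions holds for this $j$. By (\ref{rec}), the record of $xa$ is
obtained from $a$ and the record of $x$, provided that for any given node $r$
we can find $e(r)$, $|y(r)|$, and the $j$th letter of $y(r)$. A deterministic
pushdown machine finds these by executing the program from $(r,\e)$, so a
{\sf logDCFL} oracle supplies them bit by bit. It supplies the record of $\e$
in the same way.

To verify $[p] \ne [q]$, guess $j$, and then guess $x$ one letter at a time
until it leaves $X$, keeping only its record. By Lemma \ref{class}(2), the
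word problem is in $\NLD$.

If $\Gamma \subset \Inv_{k,1}$ then $|X| \le 2N$ by Lemma \ref{words}, so the
tree $X \cup C$ has at most $2kN+1$ vertices. For each $j$, a deterministic
pushdown machine searches this tree depth-first. It keeps the letters and
records of the current branch on its stack, and computes new records by
subroutine calls. This takes polynomial time. (Such a search of a small
computation tree is also used in \cite{BJLR}.) \Qed


\subsection{The word problem is co-context-free}

Lehnert and Schweitzer \cite{LS} treat the group by rotating a word to a point
where the stack is lowest. We use the same rotation. Since inverses are not
available, we run one of the two words backwards, nondeterministically.

A {\em pushdown system} is a finite directed graph in which every edge has a
label (a letter of some finite alphabet, or $\e$) and an action (push a given
letter of $A$, pop a given letter of $A$, or do nothing). Its
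{\em configurations} are the pairs (vertex, stack in $A^*$). A walk is
{\em closed} iff it ends in the configuration in which it started.

\begin{lem} \label{closed} \
The labels of the closed walks of a pushdown system form a context-free
language.
\end{lem}
\Proof Rotate a closed walk so that it starts where its stack is shortest. The
stack present at that point is never popped, so it can be removed from all the
configurations. Hence our language is the closure, under cyclic permutation, of
the set of labels of the closed walks that start with the empty stack. That
set is context-free, and the context-free languages are closed under cyclic
permutation \cite{Oshiba}, \cite[Exercise 6.4]{HU}. \Qed

\noindent {\bf Proof of Theorem \ref{seq}(2).} \ We build a pushdown system
with four main vertices $F, F', B, B'$. A {\em rule} $(Q,s) \to (Q',s')$ stands
for a path of new edges from $Q$ to $Q'$ that replaces the prefix $s$ of the
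stack by $s'$; its label is carried by its first edge.

For $\gamma \in \Gamma$ with table $\pi: P \to A^*$, choose a finite maximal
prefix code $\hat P \supseteq P$. The {\em forward rules} with label $\gamma$
are
\[ (F,s) \to (F,\pi(s)) \ \mbox{ for } s \in P, \ \ \ \ \
   (F,s) \to (F',s) \ \mbox{ for } s \in \hat P - P, \ \ \ \ \
   (F',\e) \to (F',\e). \]
The {\em backward rules} with label $\gamma$ are obtained by reversing these
arrows and writing $B, B'$ for $F, F'$. The rule $(B,\e) \to (F,\e)$ has label
$\#$.

Finally we add a {\em comparison part}, which is entered by edges with label
$\$$, and whose other edges have label $\e$. It allows exactly the following
passages: from $(F,y)$ to $(B,y')$ for $y \ne y'$; and from $(F,y)$ to
$(B',y')$, and from $(F',y)$ to $(B,y')$, for arbitrary $y, y'$. Finitely many
vertices suffice for this. Indeed, $y \ne y'$ iff $y = st$ and $y' = s't$,
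where $s$ and $s'$ are not both empty and do not end in the same letter. So
the system pops $s$, pushes $s'$, and compares the last letter popped with the
first letter pushed.

\smallskip

\noindent {\sf Claim.} {\it For $u, v \in \Gamma^*$, the word
$u \# v^{\rm rev} \$$ labels a closed walk iff $u \ne v$ in $M_{k,1}$.}

\smallskip

A forward walk from $(F,x)$ with label $v^{\rm rev}$ applies the generators of
$v$ in the order of composition. If it ends in $(F,y)$ then $v(xz) = yz$ for
all $z \in A^{\omega}$. If it ends at $F'$ then $v$ is undefined on
$xA^{\omega}$. Such a walk exists whenever $x$ is long enough. A backward walk
with label $u$ that ends in $(B,x)$ is the reverse of a forward walk from
$(F,x)$ with label $u^{\rm rev}$.

So a closed walk with label $u \# v^{\rm rev} \$$ amounts to a word $x$, and
two forward walks from $(F,x)$, for $u$ and for $v$, whose ends are joined by
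the comparison part. By (F1), its existence implies $u \ne v$. Conversely, if
$u$ and $v$ differ at a point of $A^{\omega}$, any sufficiently long prefix $x$
of that point gives such a closed walk. \ \ [This proves the Claim.]

\smallskip

Intersect the language of Lemma \ref{closed} with
$\Gamma^* \# \Gamma^* \$$, erase $\$$, and add the regular set of words that
are not in $\Gamma^* \# \Gamma^*$. The result is context-free, and it is the
complement of the word problem. \Qed


\section{Lower bounds}

From now on, $G_{k,1} \subseteq S \subseteq M_{k,1}$, and $\Gamma$ is a finite
generating set of $S$.

\subsection{Words that implement tables}

Let $\sigma = (1 \lra 01)$. By (F2), for each $a \in A$ we can choose
$\alpha_a, \beta_a \in G_{k,1}$ such that for all $z \in A^{\omega}$,
\[ \alpha_a(1z) = 1az, \ \ \ \alpha_a(01z) = 01z, \ \ \ \ \ \ \
   \beta_a(1z) = 1z, \ \ \ \beta_a(01z) = 01az. \]
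(The codes involved are non-maximal, since they avoid $00$.) Let $\Delta$
consist of these elements and their inverses. A word over $\Delta$ has a formal
inverse, and a fixed substitution turns it into a word over $\Gamma$. So our
reductions may use the letters of $\Delta$.

\medskip

\noindent {\bf Notation.} For $w \in M_{k,1}$ and $x, y \in A^*$, we write
$\, w: x \Rightarrow y \,$ iff $\, w(1xz) = 1yz$ for all $z \in A^{\omega}$.

\medskip

\noindent This implies $w: xt \Rightarrow yt$ for all $t \in A^*$. If
$w \in G_{k,1}$, it also implies $w^{-1}: y \Rightarrow x$. In the next two
lemmas, a table is given as an explicit list of pairs.

\begin{lem} \label{injtable} \
{\bf (1)} Given a bijection $\pi: P \to Q$ between finite prefix codes, one
can compute in log-space a word $W \in \Delta^*$ such that
$W: x \Rightarrow \pi(x)$ for all $x \in P$. \\
{\bf (2)} Given prefix-incomparable $x, y \in A^*$, one can compute in
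log-space a word over $\Delta$ that is equal to $(1x \lra 1y)$.
\end{lem}
\Proof For any words $x = x_1 \ldots x_i$ and $y = y_1 \ldots y_j$, the element
$h = \alpha_{x_1} \ldots \alpha_{x_i} \beta_{y_1} \ldots \beta_{y_j}$ maps $1z$
to $1xz$, and $01z$ to $01yz$. So $h \sigma h^{-1} = (1x \lra 01y)$.

(1) The transpositions $(1x \lra 01\,\pi(x))$, for $x \in P$, have disjoint
supports. Their product maps $1xz$ to $01\,\pi(x)\,z$. Let $W$ be this product,
multiplied on the left by $\sigma$.

(2) We have
$(1x \lra 1y) = (1x \lra 01)\,(1y \lra 01)\,(1x \lra 01)$. \Qed

One non-injective element is enough to implement arbitrary tables.

\begin{lem} \label{anytable} \
Assume $S \not\subseteq \Inv_{k,1}$. Given a function $\pi: A^m \to A^*$, one
can compute in log-space a word $W \in \Gamma^*$ such that
$W: x \Rightarrow \pi(x)$ for all $x \in A^m$.
\end{lem}
\Proof Fix a non-injective $\varphi \in S$, with table $\pi_0$. There are
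different words $s, s'$ in the domain of $\pi_0$ such that
$\pi_0(s') = \pi_0(s)\,t$ for some $t \in A^*$. Let $x_0 = st0$, $x_1 = s'0$,
and $y = \pi_0(s')\,0$. Then $\varphi(x_0z) = \varphi(x_1z) = yz$ for all $z$,
and the prefix codes $\{x_0,x_1\}$ and $\{y\}$ are non-maximal. By (F2) there
are $g, g' \in G_{k,1}$ with $g(10z) = x_0z$, \ $g(11z) = x_1z$, and
$g'(yz) = 1z$. So $\eta = g' \varphi g$ satisfies $\eta: 0 \Rightarrow \e$ and
$\eta: 1 \Rightarrow \e$.

By Lemma \ref{injtable} there is $\rho \in G_{k,1}$ with
$\rho: a \Rightarrow 0^a 1^{k-a}$ for all $a \in A$. Then
$\theta = \eta^k \rho$ is a fixed element of $S$ such that
$\theta: a \Rightarrow \e$ for all $a \in A$.

The map $x \mapsto x\,\pi(x)$ is a bijection from $A^m$ onto a prefix code. Let
$W'$ be the word that Lemma \ref{injtable} gives for it, and let
$W = \theta^m W'$. \Qed


\subsection{The non-injective case}

\begin{pro} \label{hardM} \
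If $S \not\subseteq \Inv_{k,1}$ then the word problem of $S$ is $\NLD$-hard.
\end{pro}
\Proof Let $L \in \NLD$. By Lemma \ref{class}(2) and Lemma \ref{machines}(2),
from $\xi$ we can compute a stack program, of size $N$ say, such that
$\xi \in L$ iff $[\pin] = {\bf 0}$. Code the nodes $p$ by words
$\overline{p} \in A^m$, with $m = O(\log N)$. For $b \in \{0,1\}$ and $a \in A$
define
\[ \pi(b\,\overline{p}\,a) \ = \ \left\{ \begin{array}{ll}
 b\ \overline{\delta(p)}\ a(p)\ a & \mbox{if $p$ is a push node,} \\
 b\ \overline{\delta(p,a)}        & \mbox{if $p$ is a pop node,} \\
 b\ \overline{p}\ a               & \mbox{if $p$ is a stop node,} \\
 0\ \overline{p}\ a               & \mbox{if $p$ is a fail node,}
\end{array} \right. \]
and let $\pi$ fix the other words of $A^{m+2}$. So $\pi$ performs one step of
the program, and it forgets the bit $b$ on failure. This table has polynomial
size. Let $W$ be the word that Lemma \ref{anytable} gives for it.

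Suppose the run from $(\pin,z)$ ends in $(r,z')$. It has fewer than $N$ steps,
so $W^N(1\,b\,\overline{\pin}\,z)$ is $1\,b\,\overline{r}\,z'$ if $r$ is a stop
node, and $1\,0\,\overline{r}\,z'$ if $r$ is a fail node. Let
$\tau = (10\,\overline{\pin} \lra 11\,\overline{\pin})$. The partial functions
$W^N \tau$ and $W^N$ agree outside the support of $\tau$. They agree on the
support iff the run from $(\pin,z)$ fails for every $z$. Hence $\xi \in L$ iff
$W^N \tau = W^N$ in $S$. Both words are computable in log-space. \Qed


\subsection{A doubling procedure for stack programs}

We now turn to the group.

\begin{thm} \label{hardG} \
The word problem of $G_{k,1}$ over $\Delta$ is {\sf logDCFL}-hard.
\end{thm}
Here we mean equality in $G_{k,1}$ of words over $\Delta$; it does not matter
whether $\Delta$ generates the whole group.

A step-by-step simulation, as in Proposition \ref{hardM}, is impossible, since
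the steps of a program are not injective. Nor can we save the history of the
run on the stack, where it would cover the letters that have to be popped
later.

\medskip

\noindent {\bf Overview of the proof:}

\smallskip

\noindent $\bullet$ \ We show that a question about $2t$ steps of a program
can be answered by asking eight questions about $t$ steps. Questions and
answers have $O(\log N)$ bits. This is a form of the doubling argument of
Dymond and Ruzzo \cite{DR}, who used it to recognize deterministic
context-free languages in logarithmic parallel time. We prove the version that
we need.

\smallskip

\noindent $\bullet$ \ We turn this recursion into a word over $\Delta$, using
Bennett's method \cite{Ben}: compute, copy the result, and undo the
computation. This doubles the number of recursive calls. As the recursion has
logarithmic depth, the word has polynomial length.

\smallskip

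\noindent $\bullet$ \ We read off the result by conjugating a transposition.
(Evaluation is also reduced to the word problem in \cite{BiEval}.)

\smallskip

\noindent [End of Overview.]

\medskip

Fix a stack program of size $N$, and let $T = 2^d$ be the least power of 2
with $T \ge N$. The {\em $s$-step run} from a configuration consists of the
first $s$ steps of its run, or of the whole run if that is shorter. The
{\em height} of a configuration is the length of its stack.

\begin{defn} \
A {\em $t$-name} is a triple $\nu = (p,s,j)$, where $p$ is a node,
$0 \le s \le t$, and $j \ge 0$ is at most the final height of the $s$-step run
from $(p,\e)$. It denotes the word $\langle \nu \rangle$ formed by the bottom
$j$ letters of the final stack of that run.

The {\em summary} of a finite sequence of steps is
$(i_0,q_0,h_0;\, i_1,q_1,h_1)$. Here $i_0$ is the first time at which the
height is minimal, $i_1$ is the number of steps, and $q_0, h_0$ and $q_1, h_1$
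are the nodes and heights at the times $i_0$ and $i_1$.

A {\em $t$-query} is a triple $(q,\nu,s')$, where $q$ is a node, $\nu$ is a
$t$-name, and $0 \le s' \le t$. Its {\em answer} is the summary of the
$s'$-step run from $(q,\langle \nu \rangle)$.
\end{defn}
For $t \le T$, queries and answers consist of at most six numbers, each at
most $2T$.

\begin{lem} \label{twonames} \
If the $t$-query $(q,(p,s,j),s')$ has the answer
$(i_0,q_0,h_0;\, i_1,q_1,h_1)$, then the final stack of its run is
\[ \langle q_0,\, i_1 - i_0,\, h_1 - h_0 \rangle \cdot
   \langle p,\, s,\, h_0 \rangle , \]
and both triples are $t$-names.
\end{lem}
\Proof The height never falls below $h_0$, and $h_0 \le j$. So the bottom
$h_0$ letters are never popped. They form the word $\langle p,s,h_0 \rangle$,
which is the whole stack at time $i_0$. The $i_1 - i_0 \le t$ steps after that
time are therefore the first steps of the run from $(q_0,\e)$, and they leave
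$h_1 - h_0$ letters above this word. \Qed

\begin{lem} \label{double} \
Let $2t \le T$. Given the program, $t$, and a $2t$-query, a log-space
procedure finds the answer by asking at most eight $t$-queries, adaptively.
\end{lem}
\Proof A list $(\nu_1, \ldots, \nu_r)$ of $t$-names, with $r \ge 1$, denotes
the stack $\langle \nu_1 \rangle \ldots \langle \nu_r \rangle$.

\smallskip

\noindent {\sf Claim.} {\it Given a node, a list of $r$ $t$-names, and
$s \le 2t$, at most $r+2$ $t$-queries suffice to find the summary of the
$s$-step run from this configuration, and a list of at most $r+2$ $t$-names
for its final stack.}

\smallskip

We keep the current node $q$, the current list, and the number $R$ of steps
that remain; initially $R = s$. In each round we ask the query $(q,\nu_1,s')$,
where $\nu_1$ is the first name of the current list and $s' = \min(R,t)$. Let
$(i_0,q_0,h_0;\, i_1,q_1,h_1)$ be the answer. The $i_1$ steps that it
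describes are the next steps of the run that we are following. We replace $q$
by $q_1$, $R$ by $R - i_1$, and $\nu_1$ by the two names of Lemma
\ref{twonames}. There are three cases.

\smallskip

\noindent (a) \ $i_1 = s'$. We halt if $R$ is now 0, and continue otherwise.

\noindent (b) \ $i_1 < s'$, and $q_1$ is a stop node or a fail node. The run
has ended, and we halt.

\noindent (c) \ $i_1 < s'$, and $q_1$ is a pop node. Then both new names
denote $\e$. If the list has no other name, the run has ended and we halt.
Otherwise we delete the two new names and continue.

\smallskip

A non-final round of type (a) performs $t$ steps and leaves $R \le t$. After
it, any round of type (a) is final. So there is at most one non-final round of
type (a), and it lengthens the list by one. A non-final round of type (c)
shortens the list by one, and leaves it non-empty; so there are at most $r$ of
these. Counting the final round, there are at most $r+2$ rounds, and the final
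list has at most $r+2$ names.

To convert the times and heights in an answer to those of the whole run, add
the number of steps made in earlier rounds, respectively the total length of
the words denoted by the names below $\nu_1$. These lengths are the third
components of the names. The first minimum of the whole run is the earliest
among the lowest of the minima of the rounds. This gives the summary.
\ \ [This proves the Claim.]

\smallskip

Now let $(q,(p,s,j),s')$ be a $2t$-query. Apply the Claim to the node $p$, the
list consisting of the single name $(p,0,0)$, and $s$. With at most three
queries we get a list of at most three $t$-names for the final stack of the
$s$-step run from $(p,\e)$. Decrease their third components, starting from the
top, until the total is $j$. The list now denotes $\langle p,s,j \rangle$.
Apply the Claim to $q$, this list, and $s'$. With at most five more queries we
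get the answer. The procedure stores a bounded number of integers of size
$O(T)$. \Qed


\subsection{The word problem of the group is {\sf logDCFL}-hard}

We identify the $T$-queries and their answers with words of $A^m$, for a
suitable $m = O(\log N)$, by writing their components in fields of fixed
length. Let ${\rm ans}(x)$ be the answer to the query $x$.

\begin{pro} \label{reversible} \
From the stack program one can compute in log-space a word $w \in \Delta^*$
such that $\, w: x \Rightarrow x \ {\rm ans}(x) \,$ for every $T$-query $x$.
\end{pro}
\Proof For $t = 1, 2, 4, \ldots, T$ we define a word $w_t$ that has this
property for all $t$-queries.

A 1-query concerns at most one step, on a stack of at most one letter. So the
1-queries and their answers can be listed in log-space, and Lemma
\ref{injtable}(1) gives $w_1$.

Suppose $w_t$ has been defined. By adding dummy queries we may assume that, on
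a $2t$-query $x$, the procedure of Lemma \ref{double} asks exactly eight
$t$-queries $x_1, \ldots, x_8$. Define the histories
\[ H_0 = x, \ \ \ \ \ \ H_i \ = \ x_i \ {\rm ans}(x_i) \ H_{i-1}
   \ \in \ A^{(2i+1)m} \ \ \ \ (1 \le i \le 8). \]
The procedure gives functions $f_i: A^{(2i-1)m} \to A^m$ and
$f: A^{17m} \to A^m$ such that
\[ x_i = f_i(H_{i-1}), \ \ \ \ \ \ {\rm ans}(x) = f(H_8). \]
They are computable in log-space from the program and $t$. Their values on
words that are not histories are irrelevant; we let the procedure return $0^m$
whenever it cannot go on within its bounds.

The maps $H \mapsto f_i(H)\,H$ and $H \mapsto H\,f(H)$ are bijections between
prefix codes of size $N^{O(1)}$. Let $E_i$, respectively $D$, be the words
that Lemma \ref{injtable}(1) gives for them, and define
\[ U \ = \ w_t E_8 \ w_t E_7 \ \ldots \ w_t E_1 , \ \ \ \ \ \ \ \
   w_{2t} \ = \ U^{-1} D \, U . \]
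We have $E_i: H_{i-1} \Rightarrow x_i H_{i-1}$, and
$w_t: x_i H_{i-1} \Rightarrow H_i$, since $x_i$ is a $t$-query. Hence
$U: x \Rightarrow H_8$. It follows that also
$U: x \ {\rm ans}(x) \Rightarrow H_8 \ {\rm ans}(x)$. So applying $U$, $D$ and
$U^{-1}$ in turn gives
\[ x \ \Rightarrow \ H_8 \ \Rightarrow \ H_8 \ {\rm ans}(x)
     \ \Rightarrow \ x \ {\rm ans}(x), \]
as required.

The lengths satisfy $|w_{2t}| \le 16\,|w_t| + N^{O(1)}$, with an exponent that
does not depend on $t$. So $|w_T| \le 16^d N^{O(1)} = N^{O(1)}$. To print
$w = w_T$, expand the recursion depth-first. The word $w_{2t}^{\pm 1}$ is a
product of 33 factors, each of the form $w_t^{\pm 1}$, $E_i^{\pm 1}$ or
$D^{\pm 1}$. For each of the $d$ levels we store only a sign and the position
of the current factor, which takes $O(\log N)$ bits in all. The words
$w_1^{\pm 1}$, $E_i^{\pm 1}$ and $D^{\pm 1}$ are printed in log-space, one at a
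time. \Qed

\noindent {\bf Proof of Theorem \ref{hardG}.} \ Let $L \in {\sf logDCFL}$. From
$\xi$ compute the program of Lemma \ref{machines}(1), and then the word $w$ of
Proposition \ref{reversible}. Let $x$ be the $T$-query
$(\pin, (\pin,0,0), T)$. Since $T \ge N$, the component $q_1$ of
${\rm ans}(x)$ is $e(\pin)$. It is a stop node iff $\xi \in L$.

For $r \in A^m$, let $b(r) = 1$ if the field $q_1$ of $r$ holds a stop node,
and let $b(r) = 0$ otherwise. Lemma \ref{injtable}(1) gives a word $D'$ with
$D': xr \Rightarrow x\,r\,b(r)$ for all $r \in A^m$. Let $g = w^{-1} D' w$.
Then $g: x \Rightarrow xb$, where $b = 1$ if $\xi \in L$, and $b = 0$ if
$\xi \notin L$. Therefore
$g \,(1x0 \lra 1x1)\, g^{-1} = (1xb0 \lra 1xb1)$, and
\[ \xi \in L \ \ \ \mbox{ iff } \ \ \
   g \ (1x0 \lra 1x1) \ g^{-1} \ = \ (1x10 \lra 1x11) \ \ \mbox{ in }
   G_{k,1}. \]
By Lemma \ref{injtable}(2), both sides can be written as words over $\Delta$
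in log-space. \Qed

\noindent {\bf Proof of Theorem \ref{main}.} \ The upper bounds are in
Proposition \ref{upper}. Hardness in case (2) is Proposition \ref{hardM}.
Hardness in case (1) follows from Theorem \ref{hardG}, since every element of
$\Delta$ is a fixed word over $\Gamma$. \Qed

\medskip

\noindent {\bf Open problems.} \ (1) Is the word problem of Thompson's group
$F$ {\sf logDCFL}-complete? Its exact complexity is asked for in \cite{BFLW}.
Our proof does not apply, since the tables $H \mapsto f_i(H)\,H$ do not
preserve the dictionary order. \ (2) Is the word problem of $M_{k,1}$, or of
$V$, decidable in linear time on a multitape Turing machine? The proof of
Theorem \ref{seq}(1) uses random access.


\begin{thebibliography}{99}
{\small

\bibitem{BFLW} L.\ Bartholdi, M.\ Figelius, M.\ Lohrey, A.\ Wei{\ss},
``Groups with ALOGTIME-hard word problems and PSPACE-complete compressed word
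problems'', arXiv:1909.13781.

\bibitem{Ben} C.H.\ Bennett, ``Time/space trade-offs for reversible
computation'', {\it SIAM J.\ Computing} 18 (1989) 766--776.

\bibitem{BiThomps} J.C.\ Birget, ``The groups of Richard Thompson and
complexity'', {\it Int.\ J.\ Algebra and Computation} 14 (2004) 569--626.

\bibitem{BiMon} J.C.\ Birget, ``Monoid generalizations of the Richard Thompson
groups'', {\it J.\ Pure and Applied Algebra} 213 (2009) 264--278. We cite the
revised version of January 2016, arXiv:0704.0189.

\bibitem{BiEval} J.C.\ Birget, ``Evaluation problems for the Thompson group
and the Brin-Thompson group, and their relation to the word problem'',
arXiv:2111.08646.

\bibitem{BiV} J.C.\ Birget, ``On the complexity of the word problem of the
R.\ Thompson group $V$'', arXiv:2203.08592 (version of May 2026).

\bibitem{BJLR} G.\ Buntrock, B.\ Jenner, K.-J.\ Lange, P.\ Rossmanith,
``Unambiguity and fewness for logarithmic space'', {\it Fundamentals of
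Computation Theory}, Springer LNCS 529 (1991) 168--179.

\bibitem{CFP} J.W.\ Cannon, W.J.\ Floyd, W.R.\ Parry, ``Introductory notes on
Richard Thompson's groups'', {\it L'Enseignement Math\'ematique} 42 (1996)
215--256.

\bibitem{CELM} R.\ Cirpons, L.\ Elliott, A.\ Levine, J.D.\ Mitchell, ``Finite
presentations for Thompson monoids'', arXiv:2611.21237.

\bibitem{Cook} S.A.\ Cook, ``Linear time simulation of deterministic two-way
pushdown automata'', {\it Information Processing 71}, North-Holland (1972)
75--80.

\bibitem{dWE} B.\ de Witt, L.\ Elliott, ``Finite presentability of
Brin-Higman-Thompson monoids via free multidimensional J\'onsson-Tarski
algebras'', arXiv:2303.16044.

\bibitem{DG} A.\ Duncan, R.H.\ Gilman, ``Word hyperbolic semigroups'',
{\it Math.\ Proc.\ Cambridge Philos.\ Soc.} 136 (2004) 513--524.

\bibitem{DR} P.W.\ Dymond, W.L.\ Ruzzo, ``Parallel RAMs with owned global
memory and deterministic context-free language recognition'', {\it J.\ ACM} 47
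(2000) 16--45.

\bibitem{Hig74} G.\ Higman, {\it Finitely presented infinite simple groups},
Notes on Pure Mathematics 8, Australian National University (1974).

\bibitem{HU} J.E.\ Hopcroft, J.D.\ Ullman, {\it Introduction to Automata
Theory, Languages, and Computation}, Addison-Wesley (1979).

\bibitem{Imm} N.\ Immerman, ``Nondeterministic space is closed under
complementation'', {\it SIAM J.\ Computing} 17 (1988) 935--938.

\bibitem{LS} J.\ Lehnert, P.\ Schweitzer, ``The co-word problem for the
Higman-Thompson group is context-free'', {\it Bull.\ London Math.\ Soc.} 39
(2007) 235--241.

\bibitem{Oshiba} T.\ Oshiba, ``Closure property of the family of context-free
languages under the cyclic shift operation'', {\it Trans.\ IECE} 55D (1972)
119--122.

\bibitem{Revuz} D.\ Revuz, ``Minimisation of acyclic deterministic automata in
linear time'', {\it Theoretical Computer Science} 92 (1992) 181--189.

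\bibitem{RST} W.L.\ Ruzzo, J.\ Simon, M.\ Tompa, ``Space-bounded hierarchies
and probabilistic computations'', {\it J.\ Computer and System Sciences} 28
(1984) 216--230.

\bibitem{Sud} I.H.\ Sudborough, ``On the tape complexity of deterministic
context-free languages'', {\it J.\ ACM} 25 (1978) 405--414.

\bibitem{Sze} R.\ Szelepcs\'enyi, ``The method of forced enumeration for
nondeterministic automata'', {\it Acta Informatica} 26 (1988) 279--284.

\bibitem{Ven} H.\ Venkateswaran, ``Properties that characterize LOGCFL'',
{\it J.\ Computer and System Sciences} 43 (1991) 380--404.

}
\end{thebibliography}

\end{document}
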